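\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Leq}{\trianglelefteqslant}
\newcommand{\EM}{\preccurlyeq}
\newcommand{\sqleq}{\sqsubseteq}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\Opens}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\OrdTop}{\mathbf{OrdTop}}
\newcommand{\OrdLoc}{\mathbf{OrdLoc}}
\newcommand{\OC}{\mathrm{OC}}
\DeclareMathOperator{\pt}{pt}
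\DeclareMathOperator{\loc}{Loc}
\DeclareMathOperator{\id}{id}

\title{A Short Proof of Stone Duality for Ordered Locales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note we give a short proof of the adjunction of Heunen and van der
Schaaf between ordered spaces and \emph{ordered locales}, and of the duality
that it induces. A map into a locale and its transpose determine two families
of filters, which are recovered from one another by unions and by
intersections. Both operations respect the Egli-Milner order, so one map is
monotone precisely when the other is. This observation replaces the calculus
of localic cones in the original proof.

We also show by example that the two restrictions concerning points cannot be
deleted from the theorem.
\end{abstract}

\section{Introduction}

The subject of this note is the main theorem on \emph{ordered locales}, which
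is due to Heunen and van der Schaaf \cite[Theorem~6.3]{HS24} and is developed
in detail in van der Schaaf's thesis \cite[Chapter~5]{vdS24}. An ordered
locale is a locale whose open regions carry an extra preorder, recording which
regions precede which. The theorem compares these objects with preordered
topological spaces, and it has two parts:
\begin{itemize}
\item \emph{Adjunction:} the adjunction between spaces and locales lifts to
one between ordered spaces with open cones and enough points, and ordered
locales satisfying an axiom called~\eqref{ax:bullet}
(Theorem~\ref{thm:adjunction});
\item \emph{Duality:} its fixed points are the sober $T_0$-ordered spaces with
open cones, and the spatial ordered locales satisfying~\eqref{ax:bullet}
(Theorem~\ref{thm:duality}).
\end{itemize}
We prove both parts, for the original categories and functors. We assume only
the textbook theory of the unordered adjunction (Theorem~\ref{thm:classical}),
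and the fact that an adjunction is an equivalence on its fixed points. The
original proof uses these as well.

\subsection{Why unions and intersections?}

Let $S$ be a space and $X$ a locale. A continuous function $g$ from $S$ to the
space of points of $X$ assigns a filter $g(x)$ of opens of $X$ to each
\emph{element} $x$ of $S$. The transposed map of locales $f$ assigns a filter
$R_f(U)=\{V:U\subseteq f^{-1}(V)\}$ to each \emph{region} $U$ of $S$. The two
assignments are related by
\[
R_f(U)=\bigcap_{x\in U}g(x)
\qquad\text{and}\qquad
g(x)=\bigcup_{U\ni x}R_f(U).
\]
In the ordered setting, each of $f$ and $g$ is by definition monotone when its
assignment of filters is monotone for the \emph{Egli-Milner order}. That order
always respects unions. It respects intersections of filters because of the
join axiom of an ordered locale. It follows that, when $S$ has open cones, $f$
is monotone if and only if $g$ is. Everything that the adjunction asserts
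about morphisms is a formal consequence of this.

\subsection{Filters versus localic cones}

The proof in \cite{HS24,vdS24}, the only earlier one known to us, works with
two operators on the frame of opens, called \emph{localic cones}. It shows
that they are monads, calculates them in a space, and compares them with the
cones in the space of points. It restates four notions in terms of cones:
monotone functions, monotone maps of locales, the order on points, and
axiom~\eqref{ax:bullet}. Separate calculations then deal with the action of
each functor on morphisms, with the unit, and with the counit.

Here we work with those four notions as they are defined, and need no theory
of localic cones. Its place is taken by Lemma~\ref{lem:key}. The calculations
for the two functors and the counit become instances of one statement,
Proposition~\ref{prop:transpose}.

Several ingredients are not new. All definitions of ordered structures below
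are those used in \cite{HS24,vdS24}. The sets $R_f(U)$, and the reading of
monotonicity in terms of them, appear in \cite[\S4.4.2]{vdS24}, where they
serve to pull back an order along a map. Lemmas~\ref{lem:points}
and~\ref{lem:opens} are observations from \cite[\S\S5.3--5.4]{vdS24}, for
which we give direct proofs, and the argument for the fixed spaces is the one
given there. The Egli-Milner order is the relation lifting, in the sense of
Barr \cite{Bar70}, of the powerset functor, and its compatibility with unions
and images is standard; see \cite{VVV13} for relation lifting in locale
theory. Lifting an adjunction by inspecting its bijection of morphisms is also
a familiar device. Our contribution is the compatibility with intersections,
and the reduction of the theorem to the two formulas above.

More recently, Goubault-Larrecq \cite{Gou26} has found an adjunction between
all preordered spaces and \emph{ad-frames}, and van der Schaaf \cite{vdS26}
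one between localic relations with open cones and \emph{conic frames}. These
adjunctions involve different categories, and are not used here.

\subsection{Outline}

Sections~\ref{sec:spaces} and~\ref{sec:locales} set up the two categories and
prove the lemma on unions and intersections. Section~\ref{sec:adjunction}
proves the adjunction and the duality. Section~\ref{sec:examples}, which is
not needed for the proof, answers two questions raised in
\cite[\S5.3]{vdS24}.

\section{Ordered spaces}\label{sec:spaces}

For a subset $A$ of a preordered set $(P,\leq)$, write $\up A$ for the set of
elements lying above some element of $A$, and $\down A$ for the set of those
lying below some element of $A$.

\begin{definition}
The \emph{Egli-Milner order} on the powerset $\mathcal{P}(P)$ is the preorder
given by
\[
A\EM B
\qquad\text{if and only if}\qquad
\begin{array}{l}
\forall a\in A\ \exists b\in B: a\leq b,\quad\text{and}\\
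\forall b\in B\ \exists a\in A: a\leq b.
\end{array}
\]
The two clauses say that $A\subseteq\down B$ and $B\subseteq\up A$. We use the
same symbol $\EM$ for every preordered set~$P$.
\end{definition}

\begin{definition}
An \emph{ordered space} is a topological space $S$ together with a preorder
$\leq$ on its elements. We say that $S$:
\begin{itemize}
\item has \emph{open cones} if $\up U$ and $\down U$ are open for each open
$U$;
\item is \emph{$T_0$-ordered} if for all $x\not\leq y$ there is an open
$U\ni x$ with $y\notin\up U$, or an open $V\ni y$ with $x\notin\down V$.
\end{itemize}
The category of ordered spaces with open cones and continuous monotone
functions is denoted $\OrdTop_\OC$.
\end{definition}

\section{Ordered locales}\label{sec:locales}

A locale $X$ is given by a frame $(\Opens X,\sqleq)$, and a map of locales
$f\colon X\to Y$ by a function $f^{-1}\colon\Opens Y\to\Opens X$ preserving
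finite meets and all joins.

\begin{definition}
An \emph{ordered locale} is a locale $X$ together with a preorder $\Leq$ on
$\Opens X$ such that, for all families of opens,
\begin{equation}\tag{$\vee$}\label{ax:join}
U_i\Leq V_i\ \text{ for all }i\in I
\qquad\text{implies}\qquad
\bigvee_{i\in I}U_i\Leq\bigvee_{i\in I}V_i.
\end{equation}
\end{definition}

On subsets of $\Opens X$, the order $\EM$ is always formed from $\Leq$,
whereas the word \emph{filter} always refers to~$\sqleq$. Reversing all the
preorders $\leq$ and $\Leq$, and leaving $\sqleq$ alone, preserves each of our
hypotheses and exchanges the two clauses of $\EM$. This is what ``dual'' means
below.

\subsection{Unions and intersections}

\begin{lemma}\label{lem:key}
Let $P$ and $Q$ be preordered sets, let
$\varphi\colon P\to(\mathcal{P}(Q),\EM)$ be monotone, and let $A\EM B$ be
subsets of $P$.
\begin{enumerate}[label=\textup{(\alph*)}]
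\item We have $\bigcup_{a\in A}\varphi(a)\EM\bigcup_{b\in B}\varphi(b)$. In
particular, $k(A)\EM k(B)$ for every monotone function $k\colon P\to Q$.
\item If $Q=(\Opens X,\Leq)$ for an ordered locale $X$, and the values of
$\varphi$ are filters, then also
$\bigcap_{a\in A}\varphi(a)\EM\bigcap_{b\in B}\varphi(b)$. An empty
intersection is read as $\Opens X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we check the first clause of $\EM$, the second being dual.

For (a), let $q\in\varphi(a)$ with $a\in A$. There is $b\in B$ with $a\leq b$,
and $\varphi(a)\EM\varphi(b)$ gives an element of $\varphi(b)$ above $q$. For
images, take $\varphi(a)=\{k(a)\}$.

For (b), let $V\in\bigcap_{a\in A}\varphi(a)$ and put
$V':=\bigvee\{W:V\Leq W\}$. This join is over a non-empty set, so $V\Leq V'$
by~\eqref{ax:join}. Given $b\in B$, there is $a\in A$ with $a\leq b$, and
$\varphi(a)\EM\varphi(b)$ gives $W\in\varphi(b)$ with $V\Leq W$. Then
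$W\sqleq V'$, so $V'\in\varphi(b)$. Hence $V'\in\bigcap_{b\in B}\varphi(b)$.
\end{proof}

\begin{remark}
The witness $V'$ is what \cite{vdS24} calls the future localic cone of $V$. It
will not appear again.
\end{remark}

\subsection{Morphisms}

\begin{definition}\label{def:monotone}
For a map of locales $f\colon X\to Y$ and $U\in\Opens X$, put
\[
R_f(U):=\{V\in\Opens Y:U\sqleq f^{-1}(V)\}.
\]
When $X$ and $Y$ are ordered locales, $f$ is called \emph{monotone} if
\[
U\Leq U'\qquad\text{implies}\qquad R_f(U)\EM R_f(U').
\]
\end{definition}

\begin{remark}
In \cite[\S4.3]{vdS24}, $R_f$ is regarded as a relation from $\Opens X$ to
$\Opens Y$, with converse $R_f^\dagger$, and the definition is written as
\[
{\Leq}\circ R_f^\dagger\subseteq R_f^\dagger\circ{\Leq}
\qquad\text{and}\qquad
R_f\circ{\Leq}\subseteq{\Leq}\circ R_f.
\]
The difference is only notational. For $U\Leq U'$, the first inclusion says
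that each $V\in R_f(U)$ has some $V'\in R_f(U')$ with $V\Leq V'$. The second
says that each $V'\in R_f(U')$ has some $V\in R_f(U)$ with $V\Leq V'$.
\end{remark}

Identities are monotone: if $U\Leq U'$ and $U\sqleq V$, then
$V=U\vee V\Leq U'\vee V\in R_{\id}(U')$ by~\eqref{ax:join}, and the other
clause is dual. Composites of monotone maps are monotone by
Lemma~\ref{lem:key}(a), because
$R_{h\circ f}(U)=\bigcup_{V\in R_f(U)}R_h(V)$. So we have a category $\OrdLoc$
of ordered locales and monotone maps.

\section{An adjunction}\label{sec:adjunction}

\subsection{Recap of the unordered case}

A space $S$ has a locale $\loc(S)$, whose frame is the topology $\Opens S$. A
locale $X$ has a space $\pt(X)$, whose elements are the completely prime
filters of $\Opens X$, and whose opens are the sets
$\pt(U):=\{\calF:U\in\calF\}$ for $U\in\Opens X$. On morphisms,
$\loc(g)^{-1}=g^{-1}$ and $\pt(f)(\calF)=\{V:f^{-1}(V)\in\calF\}$. We write
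$\calF_x$ for the filter of open neighbourhoods of $x\in S$.

\begin{theorem}[{\cite[\S II.1]{Joh82}, \cite[\S IX.3]{MM94}}]
\label{thm:classical}
There is an adjunction $\loc\dashv\pt$ between spaces and locales. Morphisms
$f\colon\loc(S)\to X$ and $g\colon S\to\pt(X)$ are transposes exactly when,
for all $x\in S$ and $V\in\Opens X$,
\begin{equation}\label{eq:transpose}
x\in f^{-1}(V)\qquad\text{if and only if}\qquad V\in g(x).
\end{equation}
The unit is given by $\eta_S(x)=\calF_x$, and is invertible if and only if $S$
is sober. The counit is given by $\epsilon_X^{-1}(U)=\pt(U)$, and is
invertible if and only if $X$ is spatial. Every $\pt(X)$ is sober and every
$\loc(S)$ is spatial.
\end{theorem}

A space $S$ has \emph{enough points} if $\eta_S$ is surjective, as it is for
sober spaces. Let $\OrdTop_\OC^\bullet$ be the full subcategory of
$\OrdTop_\OC$ on the spaces with enough points.

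\subsection{From ordered locales to ordered spaces}

The points of an ordered locale $X$ are subsets of $(\Opens X,\Leq)$, so
$\pt(X)$ is an ordered space under
\[
\calF\leq\calG\qquad\text{if and only if}\qquad\calF\EM\calG.
\]
Let $\OrdLoc^\bullet$ be the full subcategory of $\OrdLoc$ on the ordered
locales in which
\begin{equation}\tag{$\bullet$}\label{ax:bullet}
U\Leq V\qquad\text{implies}\qquad\pt(U)\EM\pt(V).
\end{equation}

\begin{lemma}\label{lem:points}
If $X$ satisfies~\eqref{ax:bullet}, then $\pt(X)$ has open cones.
\end{lemma}

\begin{proof}
We have $\up\pt(U)=\bigcup\{\pt(V):U\Leq V\}$. Here ``$\subseteq$'' holds by
the definition of the order on points, and ``$\supseteq$''
by~\eqref{ax:bullet}. So $\up\pt(U)$ is open, and dually so is $\down\pt(U)$.
\end{proof}

\subsection{From ordered spaces to ordered locales}

The opens of an ordered space $S$ are subsets of $(S,\leq)$, so we can order
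$\loc(S)$ by
\[
U\Leq V\qquad\text{if and only if}\qquad U\EM V.
\]
Axiom~\eqref{ax:join} holds because joins are unions, and each clause of $\EM$
is checked one element at a time.

\begin{lemma}\label{lem:opens}
Let $S$ be an ordered space with open cones.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\calF_x\EM\calF_y$ if and only if $y\in\up U$ for all open
$U\ni x$ and $x\in\down V$ for all open $V\ni y$. In particular, $\eta_S$ is
monotone.
\item If $S$ has enough points, then $\loc(S)$ satisfies~\eqref{ax:bullet}.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $U\in\calF_x$. If $U\Leq V$ for some $V\in\calF_y$, then
$y\in V\subseteq\up U$. Conversely, if $y\in\up U$, then the open set $\up U$
is such a $V$. The second clause is dual.

For (b), surjectivity of $\eta_S$ makes $\pt(U)$ the image $\eta_S(U)$. Now
apply Lemma~\ref{lem:key}(a) to the monotone function $\eta_S$.
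\end{proof}

\subsection{The adjunction}

\begin{proposition}\label{prop:transpose}
Let $S$ be an ordered space with open cones, and $X$ any ordered locale. A map
of locales $f\colon\loc(S)\to X$ is monotone if and only if its transpose
$g\colon S\to\pt(X)$ is monotone.
\end{proposition}

\begin{proof}
An open $U$ is contained in $f^{-1}(V)$ exactly when all its elements lie
there, and an element $x$ lies in $f^{-1}(V)$ exactly when one of its open
neighbourhoods is contained there. By~\eqref{eq:transpose}, this says that
\[
R_f(U)=\bigcap_{x\in U}g(x)
\qquad\text{and}\qquad
g(x)=\bigcup_{U\in\calF_x}R_f(U).
\]
Suppose $g$ is monotone and $U\EM U'$. Lemma~\ref{lem:key}(b), with
$\varphi=g$, gives $R_f(U)\EM R_f(U')$.

Suppose $f$ is monotone and $x\leq y$. Then $\calF_x\EM\calF_y$ by
Lemma~\ref{lem:opens}(a), and so Lemma~\ref{lem:key}(a), with $\varphi=R_f$,
gives $g(x)\EM g(y)$.
\end{proof}

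\begin{theorem}\label{thm:adjunction}
With the orders defined above, the adjunction of Theorem~\ref{thm:classical}
lifts to an adjunction
\[
\loc\colon\OrdTop_\OC^\bullet\;\rightleftarrows\;\OrdLoc^\bullet:\!\pt,
\qquad\loc\dashv\pt,
\]
with the same unit and counit.
\end{theorem}

\begin{proof}
Objects are sent to the stated categories by Lemmas~\ref{lem:points}
and~\ref{lem:opens}(b), and because $\pt(X)$ is sober. In particular, all
spaces below have open cones, so transposition preserves monotonicity in both
directions by Proposition~\ref{prop:transpose}.

If $g\colon S\to T$ is a morphism of $\OrdTop_\OC^\bullet$, then $\loc(g)$ is
monotone, being the transpose of $\eta_T\circ g$. If $f\colon X\to Y$ is a
morphism of $\OrdLoc^\bullet$, then $\epsilon_X$ is monotone, being the
transpose of $\id_{\pt(X)}$, and hence so is $\pt(f)$, being the transpose of
$f\circ\epsilon_X$. Thus both functors lift, and transposition restricts to a
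natural bijection
\[
\OrdLoc^\bullet(\loc(S),X)\cong\OrdTop_\OC^\bullet(S,\pt(X)).\qedhere
\]
\end{proof}

\subsection{Fixed points}

Every adjunction restricts to an equivalence between the full subcategories on
which its unit and its counit are invertible \cite[Part~0, \S4]{LS86}. It
remains to identify these.

\begin{theorem}\label{thm:duality}
The fixed points of the adjunction in Theorem~\ref{thm:adjunction} give an
equivalence of categories
\[
\left\{\begin{array}{c}
\text{\upshape sober $T_0$-ordered spaces}\\
\text{\upshape with open cones}
\end{array}\right\}
\simeq
\left\{\begin{array}{c}
\text{\upshape spatial ordered locales}\\
\text{\upshape satisfying~\eqref{ax:bullet}}
\end{array}\right\}.
\]
\end{theorem}

\begin{proof}
The unit $\eta_S$ is invertible in $\OrdTop_\OC^\bullet$ exactly when $S$ is
sober and $\calF_x\EM\calF_y$ implies $x\leq y$. By Lemma~\ref{lem:opens}(a),
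this implication is the contrapositive of being $T_0$-ordered.

The counit $\epsilon_X$ is invertible in $\OrdLoc^\bullet$ exactly when $X$ is
spatial and the inverse map of locales $\delta$ is monotone. The second
condition is automatic. Indeed $\delta^{-1}(\pt(V))=V$, so $R_\delta(U)$ is
the image of $R_{\id}(U)$ under the function $V\mapsto\pt(V)$, which is
monotone by~\eqref{ax:bullet}. Since $\id_X$ is monotone,
Lemma~\ref{lem:key}(a) shows that $\delta$ is too.
\end{proof}

\begin{remark}
As $\loc(S)$ is spatial, $\epsilon_{\loc(S)}$ is invertible for every $S$ in
$\OrdTop_\OC^\bullet$. So the adjunction is idempotent, as also noted in
\cite[\S5.4.1]{vdS24}.
\end{remark}

\section{The two restrictions}\label{sec:examples}

Proposition~\ref{prop:transpose} needs neither enough points
nor~\eqref{ax:bullet}. In Theorem~\ref{thm:adjunction} these conditions serve
only to make each functor land in the domain of the other. It is left open in
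\cite[\S5.3]{vdS24} whether $\pt(X)$ has open cones for every ordered locale
$X$, and whether $\loc(S)$ satisfies~\eqref{ax:bullet} for every $S$ with open
cones. Both answers are negative, so neither superscript $\bullet$ can simply
be deleted.

\begin{example}
Give $T=\{a,b,c\}$ the opens $\varnothing$, $\{a\}$, $\{b\}$, $\{a,b\}$ and
$T$. Let $X$ be its locale, with inclusion as the order $\Leq$, a type of
ordered locale considered in \cite[\S\S4.2 and~5.5]{vdS24}. A finite
$T_0$-space is sober, so $\pt(X)$ can be identified with $T$ as a space. For
this choice of $\Leq$, we have $\calF\EM\calG$ if and only if
$\calG\subseteq\calF$. Hence
\[
\up\{a\}=\{x\in T:\calF_x\subseteq\calF_a\}=\{a,c\},
\]
which is not open. So $\pt(X)$ does not have open cones.
\end{example}

\begin{example}
Let $D$ be the dyadic rationals in $(0,1)$ with the Euclidean topology, and
let $N=\{1,2,\dots\}$ with the cofinite topology. Define a surjection
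$p\colon D\to N$ by $p(k/2^n)=n$ for odd $k$. It is continuous because its
fibres are finite. It is open because a non-empty open subset of $D$ meets all
but finitely many fibres.

Let $S$ be the topological sum $D\sqcup N$, with the preorder generated by
$d\leq p(d)$ for $d\in D$. For open $U\subseteq D$ and $V\subseteq N$, the sets
\[
\up(U\cup V)=U\cup p(U)\cup V
\qquad\text{and}\qquad
\down(U\cup V)=U\cup p^{-1}(V)\cup V
\]
are open, so $S$ has open cones. Moreover $D\Leq N$ in $\loc(S)$.

Any two non-empty opens of $N$ intersect, so
$\calG:=\{W\in\Opens S:W\cap N\neq\varnothing\}$ is a completely prime filter
containing $N$. If $\loc(S)$ satisfied~\eqref{ax:bullet}, there would be a
point $\calF\EM\calG$ with $D\in\calF$. The open subspace $D$ is Hausdorff,
hence sober, so $\calF=\calF_d$ for some $d\in D$. Now
$V:=N\setminus\{p(d)\}$ belongs to $\calG$, so $U\Leq V$ for some open
$U\ni d$. This gives $d\in\down V$, which is false, since only $d$ and $p(d)$
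lie above $d$. So $\loc(S)$ does not satisfy~\eqref{ax:bullet}.
\end{example}

\end{document}
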